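\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\HH{\mathbb H}
\def\cB{\mathcal B}
\def\0{\mathbf{0}}
\def\1{\mathbf{1}}

\title{Full Shifts and Tiling Spaces on Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the full two-shift over a countable torsion-free group $G$ is a subsystem of an action of $G$ by homeomorphisms on a $q$-dimensional manifold. We prove that the mod $2$ homological dimension of $G$ is less than $q$, even if the action is defined only near the shift. We also show that the free groups are the only countable torsion-free groups all of whose actions on the Cantor set extend to the plane. For every $d$, we construct a minimal $d$-dimensional tiling space that embeds in no topological foliation of codimension at most $d$.
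\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

By a system we mean an action of a countable group $G$ by homeomorphisms on a non-empty, compact, metrizable, totally disconnected space $X$. Systems occur as invariant sets of actions on manifolds, the model being the full shift inside Smale's horseshoe, and they occur as transversals to minimal sets of foliations. One would like to know which systems occur in these ways, and in which dimensions. If $G$ is free, and in particular if $G=\Z$, the answer is classical. Every homeomorphism of a compact, totally disconnected subset of the plane extends to the plane \cite{Mo}, so every system occurs in dimension two. For other groups, the generators must be extended in such a way that the relations continue to hold.

The foliated form of this question is the embedding problem of Clark and Hurder \cite[Problem 1.1]{CH}. A matchbox manifold is a continuum that is locally the product of $\R^d$ with a totally disconnected space; solenoids and tiling spaces are the main examples. The problem asks when a minimal matchbox manifold can be realized as a minimal set of a foliation. Embeddings of solenoids are constructed in \cite{CF,CH}, and the planar extension theorem gives embeddings in codimension two of matchbox manifolds that come from free groups (see \cite{Lu}). The obstructions that we know of in the literature are of three kinds. Some are special to codimension one, where the transversal is ordered. Others use entropy or Hausdorff dimension, and require Lipschitz or $C^1$ holonomy; see \cite{AH,Hu,Lu} for these two kinds. Finally, Smith theory restricts actions by homeomorphisms in all dimensions, but it requires torsion \cite{BV,MS}. (For the difficulty of the torsion-free case, see the survey \cite{MT}.) None of these methods decides whether every system over $\Z^2$ occurs in a surface, whether a single dimension suffices for all the groups $\Z^d$, or whether a single codimension suffices for all tiling spaces.

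We answer these three questions in the negative. Our main result, Theorem \ref{mainThm}, says that if $G$ is torsion-free and the full shift $\{0,1\}^G$ occurs in a manifold of dimension $q$, then
\begin{equation*}
\hd_{\F_2}(G) < q,
\end{equation*}
where $\hd_{\F_2}$ denotes homological dimension over the field with two elements. The manifold is arbitrary, no regularity is assumed, and each relation of $G$ needs to hold only on some neighborhood of the shift. Thus the full shift over $\Z^d$ occurs in no manifold of dimension at most $d$, and the full shift over $\Z\wr\Z$ occurs in no manifold at all. In the plane we obtain a converse to the classical theorem: all systems over a torsion-free group $G$ extend to $\R^2$ if and only if $G$ is free (Corollary \ref{planeCor}). The obstruction does not depend on periodic points. Theorem \ref{tilingThm} provides, for each $d$, a minimal space of aperiodic tilings of $\R^d$ by black and white unit cubes that embeds in no topological foliation of codimension at most $d$. These bounds are attained when $d=1$. We do not know whether they are attained when $d\geq 2$, and we do not characterize the embeddable matchbox manifolds.

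The proof has two parts. A $q$-manifold containing $X$ leaves a trace on $X\times X$, namely a cohomology class of degree $q$ for the group $G\times \Z/2$ that is concentrated on the diagonal. This part adapts the deleted product method of van Kampen and Wu \cite{vK,Wu} and Haefliger's equivariant diagonal class \cite{Ha}. When $X$ is the full shift, the continuous $\F_2$-valued functions on $X\times X$ form a free $G$-module, apart from the constants. The class then exhibits a resolution of the trivial module as a homotopy retract of a free complex of length $q$, and the top term of this complex can be removed in homology. The freeness comes from the fact that a torsion-free group permutes its non-empty finite subsets freely, which Knudsen and Weinberger \cite{KW} also use to bound cohomological dimension. Arguments of Borsuk--Ulam type have been applied to a different embedding problem in dynamics, with cubical shifts as targets, by Dranishnikov and Levin \cite{DL}.

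Section \ref{background} fixes notation and lists the standard results that we use. The diagonal class is constructed in Section \ref{diagonal}, and its consequences for the full shift are worked out in Section \ref{fullShift}. In Section \ref{minimal} we transfer the obstruction to a minimal subshift, and in Section \ref{foliations} we pass from foliations to actions. Section \ref{mainResults} contains the statements and proofs of the main results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background} \label{background}

We write $\F$ for the field with two elements. All coefficients are in $\F$, and a $G$-module is a module over the group ring $\F G$. Manifolds are topological, Hausdorff, second countable, without boundary, and of positive dimension. They need not be compact, connected or orientable. Intervals such as $[0,p)$ are intervals of integers.

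\subsection{Systems and their extensions}

\begin{defn}
Let $X$ be a system over $G$. We say that $X$ \textbf{extends to} a manifold $M$ if $X$ embeds equivariantly in some action of $G$ on $M$ by homeomorphisms. A \textbf{local extension of dimension} $q$ of $X$ consists of an embedding of $X$ in a $q$-manifold $M$ and, for each $g$ in $G$, a homeomorphism $\widehat g$ between two open neighborhoods of $X$ in $M$, such that
\begin{enumerate}
\item $\widehat g(x)=gx$ for all $x$ in $X$;
\item for all $g,h$ in $G$, the maps $\widehat g\circ \widehat h$ and $\widehat{gh}$ agree on some neighborhood of $X$.
\end{enumerate}
\end{defn}

\begin{rmk} \label{restrictRmk}
A system that extends to a $q$-manifold has a local extension of dimension $q$. A local extension of $X$ is also one of any non-empty closed subset invariant under a subgroup $H$, regarded as a system over $H$. Taking the product with the identity of $\R$ raises the dimension of a local extension by one.
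\end{rmk}

\begin{notation}
The \textbf{full shift} over $G$ is $Y_G=\F^G$, with $(gy)_h=y_{g^{-1}h}$. Its fixed points are the constant configurations $\0$ and $\1$. The \textbf{flip} of $y$ is $\overline y=y+\1$.

If $Z$ is compact, metrizable and totally disconnected, then $C(Z)$ is the ring of continuous functions $Z\to\F$. For $K\subset Z$ closed, $C(Z,K)$ is the ideal of functions that vanish on $K$. A group $\Gamma$ acting on $Z$ acts on $C(Z)$ by $(\gamma\varphi)(z)=\varphi(\gamma^{-1}z)$.
\end{notation}

If $K$ is closed and $\Gamma$-invariant, then
\begin{equation*}
0\to C(Z,K)\to C(Z)\to C(K)\to 0
\end{equation*}
is an exact sequence of $\Gamma$-modules. We say that a class in $H^q(\Gamma;C(Z))$ \textbf{vanishes on} $K$ if its image in $H^q(\Gamma;C(K))$ is zero. Equivalently, it is represented by a cocycle with values in $C(Z,K)$. If $Z$ is the intersection of a decreasing sequence of such spaces $Z_k$, then $C(Z)=\varinjlim C(Z_k)$.

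\begin{thm}[{\cite[Chapter 13]{Mo}}] \label{planeThm}
Every homeomorphism between compact, totally disconnected subsets of $\R^2$ extends to a homeomorphism of $\R^2$.
\end{thm}

\subsection{Homology and cohomology of groups}

The \textbf{cohomological dimension} $\cd_{\F}(G)$ is the supremum of the integers $n$ such that $H^n(G;V)\neq0$ for some $G$-module $V$. The \textbf{homological dimension} $\hd_{\F}(G)$ is defined in the same way using $H_n(G;V)$. One always has $\hd_{\F}(G)\leq\cd_{\F}(G)$. The fundamental group of a closed aspherical $d$-manifold is torsion-free, and both of its dimensions equal $d$.

\begin{thm}[Stallings, Swan \cite{St,Sw}] \label{SwanThm}
A torsion-free group $G$ with $\cd_{\F}(G)\leq 1$ is free.
\end{thm}

For a cochain complex $P$ of $\Gamma$-modules in non-negative degrees, $\HH^*(\Gamma;P)$ denotes the cohomology of $\Gamma$ with coefficients in $P$. It is invariant under quasi-isomorphisms, takes short exact sequences to long exact sequences, and is ordinary group cohomology when $P$ is concentrated in degree zero. We refer to \cite{Br} for this notion and for the following facts.

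\begin{fact} \label{algFacts} Let $G$ and $\Gamma$ be groups.
\begin{enumerate}
\item Let $\epsilon:F_*\to\F$ be a resolution by $G$-modules, let $Q_*$ be a chain complex of projective $G$-modules in non-negative degrees, and let $\lambda:Q_0\to\F$ be a $G$-map that vanishes on boundaries. Then there is a chain map $h:Q_*\to F_*$ with $\epsilon h_0=\lambda$, and it is unique up to chain homotopy.
\item If $H^i(P)=0$ for $i<q$, then the natural map $\HH^q(\Gamma;P)\to H^q(P)^{\Gamma}$ is an isomorphism.
\item If $\Gamma$ is a finitely generated abelian group, then $H^*(\Gamma;\,\cdot\,)$ commutes with direct limits.
\item For $G=\Z^d$, the group $H^d(G;V)$ is naturally isomorphic to the module of coinvariants $V_G$. Under this isomorphism, restriction to $H=p\Z^d$ sends the class of $\varphi$ in $V_G$ to the class of $\sum_{v\in[0,p)^d}v\varphi$ in $V_H$.
\end{enumerate}
\end{fact}

To see (4), use the cellular chains of $\R^d$, divided into unit cubes, as a resolution, and write a cube of side $p$ as a sum of unit cubes.

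\subsection{Cochains and the Thom class}

For a space $Z$, let $A^*(Z)$ be its Alexander--Spanier complex. Thus $A^n(Z)$ consists of all functions $Z^{n+1}\to\F$, modulo those that vanish near the diagonal. This complex is contravariant in $Z$. For $Z'\subset Z$ the restriction $A^*(Z)\to A^*(Z')$ is onto, and we write $A^*(Z,Z')$ for its kernel. The diagonal of any square $Z^2$ is denoted by $\Delta$. The following facts can be found in \cite[Chapters 5 and 6]{Sp}; for the last sentence of (2), see also \cite[VII.7]{Br}.

\begin{fact} \label{topFacts} \leavevmode
\begin{enumerate}
\item If $Z$ is compact, metrizable and totally disconnected, then the inclusion of $C(Z)$ in $A^0(Z)$ is a quasi-isomorphism $C(Z)\to A^*(Z)$.
\item On manifolds, $A^*$ is naturally quasi-isomorphic to the singular cochain complex. In particular, if a finite group $\Sigma$ acts freely on a manifold $Z$, then $\HH^*(\Sigma;A^*(Z))\cong H^*(Z/\Sigma)$.
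\item (Thom isomorphism.) If $U$ is a connected $q$-manifold, then $H^i(U^2,U^2\setminus\Delta)$ is zero for $i<q$ and is isomorphic to $\F$ for $i=q$. The generator has non-zero restriction to $\{x\}\times(U,U\setminus\{x\})$ for every $x$ in $U$.
\end{enumerate}
\end{fact}

For an arbitrary $q$-manifold $U$, the group $H^i(U^2,U^2\setminus\Delta)$ is the product of the corresponding groups for the components of $U$. Let $\tau_U$ be the class in degree $q$ all of whose coordinates are non-zero. It is fixed by the exchange of the two factors of $U^2$. By Fact \ref{topFacts} (3) and excision, any open embedding $U'\to U$ pulls $\tau_U$ back to $\tau_{U'}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The diagonal class} \label{diagonal}

\begin{notation}
Let $X$ be a system over $G$. Let $\Sigma=\{1,\sigma\}$ be the group of order two, and let $\Gamma=G\times\Sigma$ act on $X^2$ by $g(x,x')=(gx,gx')$ and $\sigma(x,x')=(x',x)$. A subset of $X^2$ is called \textbf{off-diagonal} if it is closed, $\Gamma$-invariant, and disjoint from $\Delta$.

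For $x$ in $X$, evaluation at $(x,x)$ is a $\Sigma$-map $C(X^2)\to\F$. Given $u$ in $H^q(\Gamma;C(X^2))$, we restrict $u$ to $\Sigma$ and apply this map. The result is denoted by
\begin{equation*}
u(x)\in H^q(\Sigma;\F)=\F .
\end{equation*}
\end{notation}

The function $x\mapsto u(x)$ is continuous, since it is the image of $u$ in the group $H^q(\Sigma;C(\Delta))=C(X)$.

\begin{defn}
A \textbf{diagonal class of degree} $q$ for $X$ is an element $u$ of $H^q(\Gamma;C(X^2))$ that vanishes on every off-diagonal set and satisfies $u(x)=1$ for all $x$ in $X$.
\end{defn}

\begin{prop} \label{diagProp}
If $X$ has a local extension of dimension $q$, then $X$ has a diagonal class of degree $q$. If $X$ extends to an $\F$-acyclic $q$-manifold, then this class can be chosen in the image of the map $H^q(\Gamma;\F)\to H^q(\Gamma;C(X^2))$ induced by the inclusion of the constants.
\end{prop}

\begin{proof}
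Let $X\subset M$ be a local extension. For $U\subset M$ open, put
\begin{equation*}
P_U=A^*(U^2,U^2\setminus\Delta),
\end{equation*}
and let $P$ be the direct limit of the complexes $P_U$ over the open neighborhoods $U$ of $X$. Each $\widehat g$ is injective, so $\widehat g\times\widehat g$ preserves the complement of the diagonal. Pulling back by $\widehat{g^{-1}}\times\widehat{g^{-1}}$ therefore defines an endomorphism of $P$. Since the relations of $G$ hold near $X$, these endomorphisms form an action of $G$. It commutes with $\sigma$, so $P$ is a complex of $\Gamma$-modules. Restriction to $X^2$ is a $\Gamma$-map $P\to A^*(X^2)$.

Direct limits are exact. Hence $H^i(P)=0$ for $i<q$, and the classes $\tau_U$ define an element $\tau$ of $H^q(P)^{\Gamma}$. By Fact \ref{algFacts} (2), we may regard $\tau$ as an element of $\HH^q(\Gamma;P)$. Let $u$ be its image under
\begin{equation*}
\HH^q(\Gamma;P)\longrightarrow \HH^q(\Gamma;A^*(X^2))\cong H^q(\Gamma;C(X^2)),
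\end{equation*}
where the isomorphism comes from Fact \ref{topFacts} (1).

If $K$ is off-diagonal, then $K\subset U^2\setminus\Delta$ for every neighborhood $U$ of $X$. The restriction $P\to A^*(K)$ is thus the zero map, and $u$ vanishes on $K$.

Now fix $x$ in $X$, and let $V\subset M$ be an open neighborhood of $x$ homeomorphic to $\R^q$. By Fact \ref{algFacts} (2), the restriction of $\tau$ to $\Sigma$ is the image of $\tau_M\in\HH^q(\Sigma;P_M)$. Restriction from $M^2$ to the point $(x,x)$ factors through $V^2$, and it takes $\tau_M$ to $\tau_V$ on the way. Hence $u(x)$ is the image of $\tau_V$ under the first map in the exact sequence
\begin{equation*}
\HH^q(\Sigma;P_V)\longrightarrow\HH^q(\Sigma;A^*(V^2))\longrightarrow\HH^q(\Sigma;A^*(V^2\setminus\Delta)).
\end{equation*}
Here the middle group is identified with $H^q(\Sigma;\F)=\F$ by restriction to $(x,x)$, as $V^2$ is contractible. The group on the left is generated by $\tau_V$. The group $\Sigma$ acts freely on $V^2\setminus\Delta$, and the coordinates $(v+w,v-w)$ show that the quotient is homotopy equivalent to $\R P^{q-1}$. So the group on the right is zero. The first map is therefore onto, and $u(x)=1$.

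Finally, suppose that $G$ acts on all of $M$ and that $M$ is $\F$-acyclic. Then $P_M$ is itself a complex of $\Gamma$-modules, and $\tau$ is the image of $\tau_M\in\HH^q(\Gamma;P_M)$. Thus $u$ comes from $\HH^q(\Gamma;A^*(M^2))$. Since $M^2$ is $\F$-acyclic, the inclusion of the constants identifies this group with $H^q(\Gamma;\F)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagonal classes of the full shift} \label{fullShift}

In this section $G$ is a countably infinite torsion-free group, $Y=Y_G$, and $R=C(Y^2)$.

\subsection{Monomials}

\begin{notation} \label{monomialNotation}
For $g$ in $G$, define $a_g$ and $b_g$ in $R$ by
\begin{equation*}
a_g(y,y')=y_g,\qquad b_g(y,y')=1+y_g+y'_g .
\end{equation*}
Thus $b_g=1$ exactly when $y$ and $y'$ agree at $g$. For finite subsets $S$ and $T$ of $G$, let
\begin{equation*}
m_{S,T}=\prod_{g\in S}a_g\prod_{g\in T}b_g .
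\end{equation*}
For a non-empty finite set $E\subset G$, let $K_E$ be the set of pairs $(y,y')$ such that $y$ and $y'$ differ somewhere on each translate $gE$. This set is off-diagonal. Put $J_E=C(Y^2,K_E)$. When $E$ consists of the identity element, we write $\nabla$ for $K_E$ and $J$ for $J_E$, so that $\nabla=\{(y,\overline y):y\in Y\}$.
\end{notation}

\begin{lem} \label{monomialLemma} \leavevmode
\begin{enumerate}
\item The monomials $m_{S,T}$ form a basis of $R$ over $\F$. The group $G$ permutes this basis, and it acts freely on the non-constant monomials.
\item The ideal $J_E$ is spanned by the monomials $m_{S,T}$ such that $T$ contains a translate $gE$.
\item The ideal $J$ is a free $G$-module, and there is a $G$-equivariant projection $\pi:R\to J$ that kills the constants.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $a_g$ and $b_g$ are the coordinates of a homeomorphism from $Y^2$ onto $\F^G\times\F^G$. A continuous function depends on finitely many coordinates, and every function $\F^n\to\F$ is uniquely a sum of square-free monomials. So the monomials form a basis. We have $g\,m_{S,T}=m_{gS,gT}$. The stabilizer of a non-empty finite subset of $G$ is a finite subgroup, and hence is trivial. This proves (1).

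The set $K_E$ is the common zero set of the functions $m_{\emptyset,gE}$. If $\varphi$ vanishes on $K_E$, then by compactness the support of $\varphi$ is covered by the supports of finitely many of these functions, say $\mu_1,\dots,\mu_n$. Then $\varphi\prod_i(1+\mu_i)=0$, and so $\varphi$ lies in the ideal generated by the $\mu_i$. Thus $J_E$ is generated by the functions $m_{\emptyset,gE}$. Since $m_{S,T}\,m_{\emptyset,gE}=m_{S,T\cup gE}$, we obtain (2).

In particular, $J$ is spanned by the monomials with $T\neq\emptyset$. Statement (3) follows, with $\pi$ the map that kills the other monomials.
\end{proof}

\subsection{Shortening a resolution}

Fix a free resolution $\epsilon:F_*\to\F$ over $\F G$, with differential $\partial$, such that $F_0=\F G$ and $\epsilon$ is the augmentation. Let $Q_*$ be the chain complex
\begin{equation*}
0\longrightarrow J\xrightarrow{\;1+\sigma\;}J\xrightarrow{\;1+\sigma\;}\cdots\xrightarrow{\;1+\sigma\;}J\longrightarrow0
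\end{equation*}
with one copy of $J$ in each of the degrees $q,\dots,1,0$, where $q\geq1$. It is a complex of free $G$-modules. The next proposition assumes less than that $u$ is a diagonal class, because this generality is needed in Section \ref{minimal}.

\begin{prop} \label{retractProp}
Suppose that $u\in H^q(\Gamma;R)$ vanishes on $\nabla$ and satisfies $u(\0)=1$. Let $c\in H^q(G;R)$ be the restriction of $u$ to $G$.
\begin{enumerate}
\item There are chain maps $f:F_*\to Q_*$ and $h:Q_*\to F_*$ such that $hf$ is chain homotopic to the identity and $f_q:F_q\to J\subset R$ is a cocycle representing $c$. In particular, $\cd_{\F}(G)\leq q$.
\item If $c=0$, then $\cd_{\F}(G)<q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D_*$ be the free resolution of $\F$ over $\F\Sigma$ with $D_j=\F\Sigma$ for all $j\geq 0$ and differential $1+\sigma$. Then $F_*\otimes_{\F} D_*$ is a free resolution over $\F\Gamma$. Since $u$ vanishes on $\nabla$, it is represented by a cocycle on this resolution with values in $J$. The component of this cocycle on $F_i\otimes D_{q-i}$ is the same thing as a $G$-map $f_i:F_i\to J$, for $0\leq i\leq q$. Put $f_i=0$ for $i>q$. The cocycle condition on $F_i\otimes D_{q+1-i}$ gives
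\begin{equation*}
f_{i-1}\partial=(1+\sigma)f_i\qquad\text{for }1\leq i\leq q+1 .
\end{equation*}
In other words, $f$ is a chain map $F_*\to Q_*$.

Restriction to $G$ is induced by the map $F_*\to F_*\otimes D_*$ given by $z\mapsto z\otimes1$, so $f_q$ represents $c$. Restriction to $\Sigma$ is induced by the map $D_*\to F_*\otimes D_*$ given by $w\mapsto 1\otimes w$, so the restriction of $u$ to $\Sigma$ is represented by $f_0(1)\in J=\Hom_{\Sigma}(D_q,J)$.

Let $\lambda:J\to\F$ be evaluation at $(\0,\0)$. This point is fixed by $\Gamma$, so $\lambda$ is a $G$-map and $\lambda(1+\sigma)=0$. The hypothesis $u(\0)=1$ says that $\lambda f_0(1)=1$, that is, $\lambda f_0=\epsilon$. By Fact \ref{algFacts} (1), there is a chain map $h:Q_*\to F_*$ with $\epsilon h_0=\lambda$. Then $\epsilon h_0f_0=\epsilon$, and by the uniqueness in the same fact, $hf$ is chain homotopic to the identity. For any $G$-module $V$, the identity map of $H^n(G;V)$ is therefore induced by $h_nf_n$, which is zero for $n>q$. This proves (1).

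Suppose that $c=0$. Then $f_q=s\partial$ for some $G$-map $s:F_{q-1}\to R$. Replacing $s$ by $\pi s$, we may assume that $s$ takes values in $J$. For any cocycle $\omega:F_q\to V$, the cohomologous cocycle $\omega h_qf_q=(\omega h_qs)\partial$ is a coboundary. Hence $H^q(G;V)=0$ as well, which proves (2).
\end{proof}

So far we have used only the off-diagonal set $\nabla$. The other sets $K_E$ show that $c$ always pairs trivially with cycles.

\begin{prop} \label{hdProp}
If $Y$ has a diagonal class of degree $q$, then $\hd_{\F}(G)<q$.
\end{prop}

\begin{proof}
Let $u$ be such a class, and let $c$, $f$ and $h$ be as in Proposition \ref{retractProp}. Since $\hd_{\F}(G)\leq\cd_{\F}(G)\leq q$, it suffices to show that $H_q(G;V)=0$ for each right $G$-module $V$. Let $z\in V\otimes_GF_q$ be a cycle, and put
\begin{equation*}
\xi=(1\otimes f_q)(z)\in V\otimes_GJ\subset V\otimes_GR .
\end{equation*}
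The inclusion holds because $J$ is a direct summand of $R$. Coboundaries vanish on cycles, so $\xi$ can be computed from any cocycle $F_q\to R$ representing $c$.

Let $R_n$ be the span of the monomials $m_{S,T}$ with $|T|=n$. Then $R=\bigoplus_nR_n$ as a $G$-module. For each non-empty finite $E\subset G$, the class $c$ vanishes on $K_E$, and so it has a representative with values in $J_E$. By Lemma \ref{monomialLemma} (2),
\begin{equation*}
\xi\in\bigoplus_{n\geq|E|}V\otimes_GR_n .
\end{equation*}
As $E$ may be arbitrarily large, we get $\xi=0$. But $z$ is homologous to $(1\otimes h_q)(\xi)$, so $z$ is a boundary.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A minimal subshift} \label{minimal}

In this section $G=\Z^d$ with $d\geq1$. We build a minimal subshift every neighborhood of which contains a full shift over a sublattice. The construction is by nested families of blocks, in the manner of Hahn and Katznelson \cite{HK}.

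\subsection{The construction}

We define integers $p_k$ and sets $\cB_k$ of patterns $[0,p_k)^d\to\F$, starting with $p_0=1$ and $\cB_0=\{0,1\}$. Suppose that $\cB_k$ has been defined. A $k$-\textbf{array of side} $n$ is a map $[0,n)^d\to\cB_k$. By placing its entries next to one another, we regard it as a pattern on a cube of side $np_k$. A $k$-array is \textbf{complete} if every $k$-array of side $2$ occurs in it as a subarray. Put
\begin{equation*}
\ell_k=2\,|\cB_k|^{2^d},\qquad p_{k+1}=(\ell_k+7)p_k,
\end{equation*}
and let $\cB_{k+1}$ be the set of all complete $k$-arrays of side $\ell_k+7$. By induction, each $\cB_k$ is closed under the flip.

We can list all $k$-arrays of side $2$ in a row within the index set $[0,\ell_k)\times[0,2)^{d-1}$. Fix an element of $\cB_{k+1}$ that contains such a list, and call it the $k$th \textbf{template}. Its entries indexed by $[\ell_k,\ell_k+7)^d$ form its \textbf{window}. They may be replaced by arbitrary elements of $\cB_k$, and the result is still in $\cB_{k+1}$.

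Let $X_k\subset Y_G$ consist of all translates of the configurations obtained by placing an element of $\cB_k$ on each cube $v+[0,p_k)^d$ with $v\in p_k\Z^d$. The sets $X_k$ are non-empty, closed, decreasing, and invariant under $G$ and the flip. Put $X=\bigcap_kX_k$.

\begin{lem} \label{blockLemma} \leavevmode
\begin{enumerate}
\item For each $k$ there is a point $x$ in $X$ such that every configuration obtained from $x$ by writing a $k$-array of side $7$ on $[-3p_k,4p_k)^d$ belongs to $X$.
\item The action of $G$ on $X$ is minimal and free.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$ and let $n>k$. Use the $k$th template as one entry of the window of the $(k+1)$st template, use the result as one entry of the window of the next template, and continue until an element of $\cB_n$ is reached. Extend this element to a point $x^n$ of $X_n$, translated so that the window of the $k$th template occupies $[-3p_k,4p_k)^d$. If any $k$-array of side $7$ is written on this cube, then each of the nested arrays remains complete, so the new configuration lies in $X_n$. Any limit point of the sequence $(x^n)$ satisfies (1).

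A pattern of side at most $p_k$ that occurs in a point of $X$ is contained in a $k$-array of side $2$. It therefore occurs in every element of $\cB_{k+1}$, and hence in every point of $X$. Thus $X$ is minimal. If $v\in G$ fixes a point of $X$, then it fixes the orbit of that point, and so it fixes all of $X$. By (1), there are two points of $X$ that differ on a non-empty finite set. This set is invariant under $v$, so $v=0$.
\end{proof}

\subsection{Non-existence of a diagonal class}

\begin{prop} \label{minimalProp}
The system $X$ has no diagonal class of degree $d$.
\end{prop}

\begin{proof}
Suppose that $u$ is such a class. By Fact \ref{algFacts} (4), its restriction to $G$ is the class in $C(X^2)_G$ of a function $\varphi$. We extend $\varphi$ to a continuous function on $Y_G^2$, and we choose $r$ such that $\varphi$ depends only on the coordinates in $[-r,r]^d$.

\medskip
\noindent\textit{Passing to a full shift.} Let $\nabla_k=\{(x,\overline x):x\in X_k\}$. We have $X^2=\bigcap_kX_k^2$, and $\bigcap_k\nabla_k$ is an off-diagonal subset of $X^2$. By Fact \ref{algFacts} (3), the class $u$ is the restriction of a class in $H^d(\Gamma;C(X_{k_0}^2))$ for some $k_0$. For $k\geq k_0$, let $u_k$ be the restriction of that class to $X_k^2$. For all large $k$, the following hold:
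\begin{itemize}
\item $u_k$ vanishes on $\nabla_k$;
\item the restriction of $u_k$ to $G$ is the class of $\varphi$ in $C(X_k^2)_G$;
\item $u_k(x)=1$ for all $x$ in $X_k$.
\end{itemize}
The first two statements follow from Fact \ref{algFacts} (3). The third holds because the continuous function $x\mapsto u_{k_0}(x)$ equals $1$ on a neighborhood of $X$. Fix such a $k$ with $p=p_k>r$.

Let $H=p\Z^d$, and choose $B$ in $\cB_k$. Define $\theta:Y_H\to X_k$ by placing on each cube $h+[0,p)^d$ the pattern $B$ if $y_h=0$, and its flip if $y_h=1$. This map is $H$-equivariant and commutes with the flips. Let $\Theta=\theta\times\theta$, and let $u'\in H^d(H\times\Sigma;C(Y_H^2))$ be obtained by restricting $u_k$ to $H\times\Sigma$ and pulling back by $\Theta$. Then $u'$ satisfies the hypotheses of Proposition \ref{retractProp} for the group $H$, with $q=d$. By Fact \ref{algFacts} (4), the restriction $c'$ of $u'$ to $H$ is the class in $C(Y_H^2)_H$ of
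\begin{equation*}
\psi=\Bigl(\sum_{v\in[0,p)^d}v\varphi\Bigr)\circ\Theta .
\end{equation*}
We will show that $c'=0$. Proposition \ref{retractProp} (2) then gives $\cd_{\F}(H)<d$, which is false because $H\cong\Z^d$.

\medskip
\noindent\textit{Sums along homoclinic pairs.} If $z$ and $z'$ in $Y_G^2$ differ at finitely many sites, put
\begin{equation*}
L(z,z')=\sum_{v\in G}\bigl((v\varphi)(z)-(v\varphi)(z')\bigr).
\end{equation*}
The function $v\varphi$ depends only on the coordinates in $v+[-r,r]^d$, so the sum is finite. For the same reason, $\psi$ depends only on the coordinates in $I=\{-p,0,p\}^d$.

We use Notation \ref{monomialNotation} for the group $H$. For $S,T\subset I$, let $\zeta_{S,T}$ be the point of $Y_H^2$ at which $a_h=1$ exactly for $h\in S$, and $b_h=1$ exactly for $h\in T$. Write $\zeta_0=\zeta_{\emptyset,\emptyset}=(\0,\1)$.

\begin{claim} \label{sumClaim}
$L(\Theta\zeta_{S,T},\Theta\zeta_0)=0$ for all $S,T\subset I$.
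\end{claim}

To prove the claim, let $x$ be given by Lemma \ref{blockLemma} (1). Let $z$ and $z_0$ be the points of $Y_G^2$ that agree with $\Theta\zeta_{S,T}$ and $\Theta\zeta_0$, respectively, on $[-3p,4p)^d$, and that agree with $(x,\overline x)$ elsewhere. By the choice of $x$ and the flip invariance of $X$ and $\cB_k$, both points lie in $X^2$. They differ only on $[-p,2p)^d$, and the same is true of $\Theta\zeta_{S,T}$ and $\Theta\zeta_0$. Any cube $v+[-r,r]^d$ that meets $[-p,2p)^d$ is contained in $[-3p,4p)^d$. Hence
\begin{equation*}
L(\Theta\zeta_{S,T},\Theta\zeta_0)=L(z,z_0).
\end{equation*}

Let $K$ be the set of pairs in $X^2$ whose two members agree at no more than $(3p)^d$ sites. This set is off-diagonal, and it contains $z$ and $z_0$. Since $u$ vanishes on $K$, the class of $\varphi$ in $C(K)_G$ is zero. On the other hand,
\begin{equation*}
\chi\longmapsto\sum_{v\in G}\bigl((v\chi)(z)-(v\chi)(z_0)\bigr)
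\end{equation*}
is a well-defined $G$-invariant linear functional on $C(K)$, so it factors through $C(K)_G$. Therefore $L(z,z_0)=0$, and the claim is proved.

\medskip
\noindent\textit{Conclusion.} By Lemma \ref{monomialLemma} (1), the $H$-orbits of monomials form a basis of $C(Y_H^2)_H$. Let $\kappa(S,T)$ be the coefficient in $c'$ of the orbit of $m_{S,T}$. Every monomial that occurs in $\psi$ has $S,T\subset I$, so it suffices to show that $\kappa(S,T)=0$ for these pairs.

All non-constant monomials vanish at $\zeta_0$, so $\kappa(\emptyset,\emptyset)=\psi(\zeta_0)$. This is zero, because $\zeta_0$ is an $H$-fixed point of $\nabla$ and $c'$ vanishes on $\nabla$. Next, $m_{S',T'}(\zeta_{S,T})=1$ if and only if $S'\subset S$ and $T'\subset T$. Since $H$ acts freely on the non-constant monomials, we find that
\begin{equation*}
\sum_{S'\subset S,\;T'\subset T}\kappa(S',T')=\sum_{h\in H}\bigl((h\psi)(\zeta_{S,T})-(h\psi)(\zeta_0)\bigr)=L(\Theta\zeta_{S,T},\Theta\zeta_0).
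\end{equation*}
The right-hand side is zero by Claim \ref{sumClaim}. Induction on $|S|+|T|$ now gives $\kappa(S,T)=0$ for all $S,T\subset I$. Thus $c'=0$, as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Suspensions and holonomy} \label{foliations}

A \textbf{topological foliation} of dimension $d$ and codimension $q$ is given by an atlas of charts $\R^d\times\R^q$ on a manifold whose transition maps have locally the form $(s,t)\mapsto(\alpha(s,t),\beta(t))$. We assume that $q\geq1$.

\begin{defn}
Let $N$ be a closed connected $d$-manifold with universal cover $\widetilde N$ and fundamental group $G$, and let $X$ be a system over $G$. The \textbf{suspension} of $X$ over $N$ is the space $\Lambda=(\widetilde N\times X)/G$, which is a bundle over $N$ with fiber $X$. We say that $\Lambda$ \textbf{embeds in codimension} $q$ if it is homeomorphic to a union of leaves of a topological foliation of dimension $d$ and codimension $q$. The foliated manifold need not be compact.
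\end{defn}

The following lemma is the usual construction of holonomy, arranged to fit our definitions.

\begin{lem} \label{holonomyLemma}
If $\Lambda$ embeds in codimension $q$, then $X$ has a local extension of dimension $q$.
\end{lem}

\begin{proof}
Regard $\Lambda$ as a union of leaves. It meets each chart in a set of the form $\R^d\times Z$. The set $Z$ contains no arc, because $\Lambda$ is locally homeomorphic to $\R^d\times X$ and so contains no $(d+1)$-cell. Consequently, paths and homotopies in $\Lambda$ have locally constant transverse coordinate, that is, they run along leaves.

Identify $X$ with the fiber of $\Lambda$ over a base point of $N$. If $O$ is an open ball around the base point, then the part of $\Lambda$ over $O$ is $O\times X$. Each point of $X$ lies in a chart of the foliation that meets $\Lambda$ only within $O\times X$. A plaque of this chart that meets $X$ is a connected subset of $O\times X$, and hence meets $X$ only once. So the transverse coordinate of the chart is injective on the part of $X$ that lies in the chart. Partition $X$ into finitely many clopen sets, each contained in such a chart. The transverse coordinates then embed $X$ in a disjoint union $M$ of finitely many copies of $\R^q$, one for each set of the partition.

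For $g$ in $G$, choose a loop in $N$ that represents $g$, oriented so that its lift to $\Lambda$ from any $x$ in $X$ ends at $gx$. Holonomy along this lift is a germ of homeomorphism $\eta_{g,x}:(M,x)\to(M,gx)$. Homotopies of loops lift to $\Lambda$, and holonomy is invariant under homotopy along leaves. Hence
\begin{equation} \label{cocycleEqn}
\eta_{gh,x}=\eta_{g,hx}\circ\eta_{h,x}.
\end{equation}
A chain of charts that covers the lift from $x$ also covers the lifts from all nearby points $x'$ of $X$. Thus a single local homeomorphism of $M$ represents $\eta_{g,x'}$ for all such $x'$.

For fixed $g$, we may therefore partition $X$ into finitely many clopen sets, on each of which the germs $\eta_{g,x}$ have a common representative. Restricting these representatives to pairwise disjoint open sets, we obtain a local homeomorphism $\widehat g$, defined near $X$, whose germ at each $x$ in $X$ is $\eta_{g,x}$. Since $\widehat g$ is injective on the compact set $X$, it is injective on a neighborhood of $X$. By Equation (\ref{cocycleEqn}), the maps $\widehat g\circ\widehat h$ and $\widehat{gh}$ agree near every point of $X$.
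\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main results} \label{mainResults}

\begin{thm} \label{mainThm}
Let $G$ be a countable torsion-free group.
\begin{enumerate}
\item If the full shift $\{0,1\}^G$ has a local extension of dimension $q$, and in particular if it extends to some $q$-manifold, then $\hd_{\F}(G)<q$.
\item If it extends to an $\F$-acyclic $q$-manifold, such as $\R^q$, then $\cd_{\F}(G)<q$.
\end{enumerate}
\end{thm}

\begin{proof}
Both statements are clear for the trivial group, so we assume that $G$ is infinite. Statement (1) follows from Propositions \ref{diagProp} and \ref{hdProp}.

In case (2), Proposition \ref{diagProp} gives a diagonal class $u$ whose restriction $c\in H^q(G;R)$ is represented by a cocycle with values in the constants. Let $\pi$ be the projection of Lemma \ref{monomialLemma} (3), regarded as an endomorphism of $R$. Then $\pi_*c=0$. Since $c$ vanishes on $\nabla$, it is also represented by a cocycle with values in $J$, so $\pi_*c=c$. Hence $c=0$, and Proposition \ref{retractProp} (2) applies.
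\end{proof}

\begin{cor} \label{planeCor}
For a countable torsion-free group $G$, the following are equivalent:
\begin{enumerate}
\item every system over $G$ extends to $\R^2$;
\item the full shift $\{0,1\}^G$ extends to $\R^2$;
\item $G$ is free.
\end{enumerate}
If $G$ is finitely presented, then these conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item the full shift $\{0,1\}^G$ has a local extension in some surface.
\end{enumerate}
\end{cor}

\begin{proof}
If $G$ is free, we embed the given system in the plane and extend each free generator using Theorem \ref{planeThm}. So (3) implies (1). It is clear that (1) implies (2) and that (2) implies (4). If (2) holds, then $\cd_{\F}(G)\leq1$ by Theorem \ref{mainThm} (2), and $G$ is free by Theorem \ref{SwanThm}.

Now suppose that $G$ is finitely presented and that (4) holds. The augmentation ideal $I_G$ of $\F G$ is then a finitely presented module. By Theorem \ref{mainThm} (1), we have $\Tor_1^{\F G}(V,I_G)=H_2(G;V)=0$ for all $V$, so $I_G$ is flat. A finitely presented flat module is projective. Thus $\cd_{\F}(G)\leq1$, and again $G$ is free.
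\end{proof}

\begin{cor} \label{examplesCor} \leavevmode
\begin{enumerate}
\item The full shift over $\Z^d$ has no local extension of dimension at most $d$. The same holds for the hard-core shift, in which adjacent $1$'s are forbidden.
\item For $n\geq2$, the full shift over $\mathrm{SL}_n(\Z)$ has no local extension of dimension at most $n(n-1)/2$.
\item If $G$ contains $\Z^d$ for every $d$, as $\Z\wr\Z$ does, then the full shift over $G$ has no local extension of any dimension.
\end{enumerate}
\end{cor}

\begin{proof}
For a subgroup $H$ of $G$, the configurations in $Y_G$ that vanish off $H$ form a copy of $Y_H$. By Remark \ref{restrictRmk}, we may apply Theorem \ref{mainThm} (1) to this copy whenever $H$ is torsion-free. For (1), take $H=2\Z^d$, and note that the copy of $Y_H$ lies in the hard-core shift. For (2), take the group of upper unitriangular matrices, which is the fundamental group of a closed nilmanifold of dimension $n(n-1)/2$. For (3), take $H\cong\Z^d$ with $d$ arbitrarily large.
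\end{proof}

We conclude with the results on foliations.

\begin{thm} \label{tilingThm}
Let $d\geq1$.
\begin{enumerate}
\item There is a free minimal subshift $X\subset\{0,1\}^{\Z^d}$ with no local extension of dimension at most $d$. Its suspension over the $d$-torus is a minimal space of aperiodic tilings of $\R^d$ by black and white unit cubes, and it embeds in no codimension $q\leq d$.
\item If $N$ is any closed aspherical $d$-manifold, then the suspension over $N$ of the full shift $\{0,1\}^{\pi_1(N)}$ embeds in no codimension $q\leq d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X$ be the subshift of Section \ref{minimal}, which is free and minimal by Lemma \ref{blockLemma}. If $X$ had a local extension of dimension at most $d$, then by Remark \ref{restrictRmk} it would have one of dimension exactly $d$. By Proposition \ref{diagProp} it would then have a diagonal class of degree $d$, contrary to Proposition \ref{minimalProp}. The suspension $(\R^d\times X)/\Z^d$ is the space of all translates of the tilings in which the unit cubes are colored according to a point of $X$. By Lemma \ref{holonomyLemma}, it embeds in no codimension $q\leq d$. This proves (1).

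In (2), the group $\pi_1(N)$ is torsion-free and has homological dimension $d$ over $\F$. The conclusion follows from Theorem \ref{mainThm} (1) and Lemma \ref{holonomyLemma}.
\end{proof}

\begin{rmk}
For $d=1$ the bound is attained. Indeed, by Theorem \ref{planeThm} every system over $\Z$ extends to the two-sphere, and the suspension of this extension is a foliation of codimension two on a closed $3$-manifold. For $d\geq2$ we do not know whether every system over $\Z^d$ has a local extension of dimension $d+1$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AH} O. Attie and S. Hurder, \textit{Manifolds which cannot be leaves of foliations}, Topology \textbf{35} (1996), 335--353.

\bibitem{BV} M. R. Bridson and K. Vogtmann, \textit{Actions of automorphism groups of free groups on homology spheres and acyclic manifolds}, Comment. Math. Helv. \textbf{86} (2011), 73--90.

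\bibitem{Br} K. S. Brown, \textit{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{CF} A. Clark and R. Fokkink, \textit{Embedding solenoids}, Fund. Math. \textbf{181} (2004), 111--124.

\bibitem{CH} A. Clark and S. Hurder, \textit{Embedding solenoids in foliations}, Topology Appl. \textbf{158} (2011), 1249--1270; arXiv:0812.1085.

\bibitem{DL} A. Dranishnikov and M. Levin, \textit{A free $\Z$-action by isometries on a compact metric space which is not embeddable into a cubical shift}, arXiv:2508.14628.

\bibitem{Ha} A. Haefliger, \textit{Points multiples d'une application et produit cyclique r\'eduit}, Amer. J. Math. \textbf{83} (1961), 57--70.

\bibitem{HK} F. Hahn and Y. Katznelson, \textit{On the entropy of uniquely ergodic transformations}, Trans. Amer. Math. Soc. \textbf{126} (1967), 335--360.

\bibitem{Hu} S. Hurder, \textit{Lipschitz matchbox manifolds}, arXiv:1309.1512.

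\bibitem{vK} E. R. van Kampen, \textit{Komplexe in euklidischen R\"aumen}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1933), 72--78.

\bibitem{KW} B. Knudsen and S. Weinberger, \textit{Analog category and complexity}, SIAM J. Appl. Algebra Geom. \textbf{8} (2024).

\bibitem{Lu} O. Lukina, \textit{Hausdorff dimension in graph matchbox manifolds}, arXiv:1407.0693.

\bibitem{MT} K. Mann and B. Tshishiku, \textit{Realization problems for diffeomorphism groups}, arXiv:1802.00490.

\bibitem{MS} L. N. Mann and J. C. Su, \textit{Actions of elementary $p$-groups on manifolds}, Trans. Amer. Math. Soc. \textbf{106} (1963), 115--126.

\bibitem{Mo} E. E. Moise, \textit{Geometric Topology in Dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

\bibitem{Sp} E. H. Spanier, \textit{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{St} J. R. Stallings, \textit{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

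\bibitem{Sw} R. G. Swan, \textit{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\bibitem{Wu} W.-T. Wu, \textit{A Theory of Imbedding, Immersion, and Isotopy of Polytopes in a Euclidean Space}, Science Press, Peking, 1965.

\end{thebibliography}

\end{document}
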